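# Sharp counterfactual bounds from instruments in continuous time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what an instrument reveals about counterfactual distributions when the data are event histories and the latent confounding is arbitrary. The instrument, the treatment and the response are marked point processes, and the instrument may change during follow-up. We show that a dynamic form of Pearl's instrumental inequality exhausts the testable implications of the model, although the static inequality does not do so for discrete variables. We then describe all counterfactual distributions that the data leave possible, for every intervention that gives the treatment a bounded intensity.

When changes of treatment are prevented, the sharp bounds are values of explicit optimal stopping problems. With noncompliance at baseline we obtain a continuous-time version of the Balke–Pearl bounds. Sharpness refers to the closure of the model in total variation, which is what matters for tests and confidence sets.

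*Key words and phrases.* Causal inference, event history analysis, local independence, instrumental variables, partial identification, optimal stopping.

## 1. Introduction

Patients in a trial start, stop and switch treatment at times of their own choosing, often for unrecorded reasons that are related to prognosis. Re-weighting then fails to recover what would have happened under the protocol. The randomization can still be trusted. The assigned arm, or a sequence of randomized reminders or incentives, is an instrument if it influences the outcome only through the treatment. An instrument seldom identifies the counterfactual distribution, but it does restrict it, and one would like to know exactly how.

Røysland [19] developed counterfactual analysis for marked point processes by means of local independence graphs [8]. Further graphical conditions for identification are given in [20]. For effects that are not identified, the discussion in [19] proposes a control problem in which nature chooses the latent mechanisms, subject to the graph and the law of the data. It also suggests that the linear programming method of Balke and Pearl [2] should extend to continuous time. We solve this control problem for the graph of Balke and Pearl, with every node replaced by a process.

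The static problem is well understood. Bounds were found by Robins [18] and Manski [14], and were made sharp in [2, 13, 17]. Pearl's instrumental inequality [15] is necessary for compatibility with the model, but Bonet [3] showed that it is not sufficient once the instrument has three values. Complete descriptions for discrete variables appear in [12, 22], and their size must grow exponentially [4]. For sequential decisions in discrete time there are linear programs [10] and backward recursions [1, 6]. In continuous time there are Peterson's bounds [16], which use no instrument, and instrumental methods that rely on a structural model for the effect, such as [23]. We know of no earlier sharp instrumental bounds for general event histories.

The continuous-time problem turns out to have a simpler answer than its discretizations. Take the likelihood of remaining untreated along a given response path, and maximize it over all paths of the instrument. This defines an envelope process. The counterfactual distributions left open by the data are exactly those whose density processes lie above the envelope (Theorem 1). The sharp bounds follow by stopping the envelope optimally (Theorem 2). No Markov, monotonicity or parametric assumption is needed, and the response may include any number of covariate processes.

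Some ingredients have static ancestors. Density envelopes were used by Kitagawa [13]. That a continuously distributed treatment can conceal the value of the instrument is the idea behind Pearl's conjecture [15], proved in a special case by Bonet [3] and in general by Gunsilius [9]. Our allocation of mass to nested events is related to Shapley's greedy construction [21]. The new difficulty is that mechanisms must have intensities and cannot anticipate the instrument. A treatment process can conceal information only at its events, and between them the instrument imposes real constraints.

Section 2 introduces the models and Section 3 the inequalities. In Section 4 we construct models that realize them. Section 5 derives the bounds, and Section 6 adds a treatment decision at baseline. Section 7 treats survival data as an example. The Appendix contains an approximation lemma and two results on dominating measures.

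## 2. The observational regime and causal models

### 2.1. Modules and the reference measure

We follow one individual over $[0,T]$. There are four modules: an instrument $Z$, a treatment $A$, a response $X$ and a latent module $U$. Each is a marked point process on $(0,T]$ with a standard Borel mark space. The modules $Z$ and $U$ also have baseline values $Z_0$ and $U_0$ in such spaces.

An event of $A$ is a change of treatment, such as initiation, switching or drop-out. The response records all other observations, both covariates and outcomes. Baseline covariates are held fixed.

The modules are independent under a reference measure $Q$. The events of $V\in\{A,X,U\}$ form a Poisson process with intensity $dt\,\pi_V(dj)$, where $\pi_V$ is a probability measure. The events of $Z$ are independent of $Z_0$, have independent increments, and their total number $N^Z$ has finite mean. This covers a single randomization at baseline, randomizations at fixed times, and randomizations at Poisson times.

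We write $\mathcal F_t$ for the completed filtration of the observed modules $(Z,A,X)$, and $\mathcal F^X_t$ for that of $X$. Paths are denoted by $z,a,x$, and $\Omega_X$ is the space of response paths. The path $a^s$ is $a$ with all events after $s$ deleted.

An *intensity* for $V$ is a bounded nonnegative predictable function $\lambda^V(t,j)$. Its total rate is $\lambda^V(t)=\int\lambda^V(t,j)\pi_V(dj)$, and its likelihood factor is

$$
L^V_t=\exp\Big(\int_0^t(1-\lambda^V(u))\,du\Big)\prod_{\substack{(u,j)\text{ event of }V\\ u\le t}}\lambda^V(u,j).\tag{2.1}
$$

If the paths of some modules are held fixed, the product of the factors of the others is a $Q$-martingale with mean one. It is the density process of the law under which those modules have the given intensities [5, 11].

### 2.2. The factual distribution

We consider the local independence graph with arrows

$$
Z\to A,\qquad A\rightleftarrows X,\qquad U\rightleftarrows A,\qquad U\rightleftarrows X.\tag{2.2}
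$$

A *causal model* consists of a latent module, with any law for $U_0$, and intensities $\lambda^A,\lambda^X,\lambda^U$. The intensity $\lambda^A$ may depend on the past of all modules. The intensities $\lambda^X$ and $\lambda^U$ may depend on the past of all modules except $Z$.

Let $E_U$ denote integration over the latent path under $Q$. The factual distribution of the observed modules has density process

$$
\ell_t=E_U[L^A_tL^X_tL^U_t].\tag{2.3}
$$

An *observational law* is a measure $P=\ell_T\cdot Q$, where $\ell$ is the product of the factors of two $\mathcal F_t$-predictable intensities for $A$ and $X$. By the innovation theorem [5], every factual distribution is an observational law.

Here the instrument follows its reference law. This entails no real loss. Suppose that it is assigned in response to the observed past, either with bounded intensity or at finitely many fixed times, and that its likelihood factor $L^Z$ is strictly positive. The law of the data is then $L^Z_T\cdot P$, and $P$ is recovered by re-weighting. For fixed $L^Z$, Scheffé's lemma shows that this correspondence preserves convergence in total variation in both directions. Arrows from $A$ and $X$ into $Z$ are therefore covered as well.

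### 2.3. Actions and attainable distributions

An *action* $\theta$ replaces $\lambda^A$ by an $\mathcal F_t$-predictable intensity $\lambda^\theta$ and leaves the other mechanisms alone, as in [20]. The resulting law of the observed modules is $P_\theta$.

The basic action is *prevention*, $\lambda^\theta=0$. It describes sustained adherence to the initial treatment, or the absence of drop-out. We write $\mu$ for the law of $X$ under prevention. Its density process is $M_t=E_U[L^X_tL^U_t]$, evaluated at the treatment path with no events.

Let $\|\cdot\|$ be the total variation distance. A pair $(P,\mu)$ is *attainable* if there are causal models whose factual distributions $P_k$ and prevention laws $\mu_k$ satisfy

$$
\|P_k-P\|+\|\mu_k-\mu\|\to0 .
$$

Bounds are *sharp* if they are the infimum and supremum over the attainable pairs with the given $P$.

This is the operational meaning of sharpness. For $N$ independent individuals we have $\|P_k^N-P^N\|\le N\|P_k-P\|$. A test with level $\alpha$ in all causal models therefore rejects with probability at most $\alpha$ under $P$. Similarly, let $\varphi$ be bounded, and let a closed confidence set for $E_\mu\varphi$ have coverage $1-\alpha$ in all causal models. Under $P$ it comes within any $\varepsilon>0$ of a given attainable value with probability at least $1-\alpha$. It therefore contains that value with probability at least $1-\alpha$. Section 7 shows that passing to limits does enlarge the model.

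## 3. Instrumental inequalities

Fix an observational law $P$. For $s\le t$, put

$$
q_{s,t}(z,a,x)=e^{-(t-s)}\ell_t(z,a^s,x).\tag{3.1}
$$

This is the density of the history up to $t$, jointly with the event that there is no treatment event in $(s,t]$. Define the *envelopes*

$$
R_{s,t}=\operatorname*{ess\,sup}_{z|_{(s,t]}}\,q_{s,t},\qquad R_t=\operatorname*{ess\,sup}_{z}\,q_{0,t}.\tag{3.2}
$$

The first supremum is over the instrument events in $(s,t]$. The second is over the whole instrument path, including $z_0$. Both are taken with respect to $Q$ with the other arguments fixed, and both are measurable, being limits of $L^p$ norms. The maximizing instrument path may depend on all of $x$.

The *instrumental inequalities* are

$$
E_Q[R_{s,\tau}\mid\mathcal F_s]\le\ell_s\qquad Q\text{-a.s.},\tag{3.3}
$$

for every $s$ and every $(\mathcal F_s\vee\mathcal F^X_t)_{t\ge s}$-stopping time $\tau$ with finitely many values in $[s,T]$, together with

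$$
E_Q[R_\tau]\le1\tag{3.4}
$$

for every $\mathcal F^X_t$-stopping time $\tau$ with finitely many values in $[0,T]$. These are dynamic forms of Pearl's inequality $\sum_x\max_zP(a,x\mid z)\le1$.

A finite measure $\nu\ll Q$ on $\Omega_X$ *dominates* $R$ if its density process is a.s. at least $R_t$ at every $t$. The following theorem says that nothing else is implied by the graph.

**Theorem 1.** *Let $P$ be an observational law and $\mu\ll Q$ a probability measure on $\Omega_X$.*

1. *The pair $(P,\mu)$ is attainable if and only if (3.3) holds and $\mu$ dominates $R$.*
2. *The law $P$ is a limit in total variation of factual distributions of causal models if and only if (3.3) and (3.4) hold.*

*The approximating models can be chosen so that the only latent quantity that matters is a finite-valued $U_0$, and only the arrows $Z\to A\to X$, $U\to A$ and $U\to X$ are used.*

*Proof of necessity.* Consider first a causal model. On the path $a^s$,

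$$
e^{-(t-s)}L^A_t=L^A_s\exp\Big(-\int_s^t\lambda^A(u)\,du\Big)\le L_s^A .
$$

Hence

$$
q_{s,t}\le M^s_t:=E_U[L^A_sL^X_tL^U_t](z,a^s,x).\tag{3.5}
$$

The factors $L^X$ and $L^U$ do not involve $z$, so $M^s_t$ does not involve $z$ after time $s$. Thus $R_{s,t}\le M^s_t$. Moreover, $M^s$ is an $(\mathcal F_s\vee\mathcal F_t^X)$-martingale on $[s,T]$ that starts at $\ell_s$. Optional sampling gives (3.3). The process $M^0=M$ does not involve $z_0$ either, so $\mu$ dominates $R$ and (3.4) holds.

Now let $P_k\to P$. Then $\ell^k_t\to\ell_t$ in $L^1(Q)$, and hence $q^k_{s,t}\to q_{s,t}$ in $L^1(Q)$. Along a subsequence, the convergence is almost sure at the finitely many times under consideration. It follows that

$$
R_{s,t}\le\liminf_kR^k_{s,t},\qquad R_t\le\liminf_kR^k_t\qquad Q\text{-a.s.}\tag{3.6}
$$

Fatou's lemma gives (3.3) and (3.4). If also $\mu_k\to\mu$, then along a further subsequence $R_t\le\lim_k M^k_t=M_t$. ∎

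We record a property of $R$ for later use. Let $\Lambda\ge1$ bound the two intensities of $P$, and let $N^X$ be the number of response events. By (2.1),

$$
R_t\le e^T\Lambda^{N^X}.
$$

If $x$ has no event in $(s,t]$, then $q_{0,t}$ is $q_{0,s}$ times a factor in $[e^{-2\Lambda(t-s)},e^{t-s}]$, whatever $z$ is. Thus $R$ is *regular*, by which we mean that it is nonnegative, $\mathcal F_t^X$-adapted and càdlàg, has an integrable supremum, and is continuous except at events of $X$.

## 4. Construction of causal models

Assume that (3.3) holds and that $\mu$ dominates $R$. In the models we construct, the latent variable contains a plan for the untreated response. The treatment removes individuals from their plans in such a way that those who remain can still meet every future demand of the instrument. When a treatment event occurs, its exact time tells the response which new plan to follow.

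### 4.1. Discretization

Let $n$ be a power of two, let $t_i=iT/n$, and call $(t_{i-1},t_i]$ the $i$th *cell*. Partition the observed mark spaces and the range of $Z_0$ into finitely many classes. The partitions are refined as $n$ grows and generate the Borel sets in the limit.

For $V\in\{Z,A,X\}$, let $\bar V_i$ be the class of the first event of $V$ in cell $i$, or $\varnothing$ if there is none. Let $\bar Z_0$ be the class of $Z_0$. Values of probability zero under $Q$ are discarded. The history after $i$ cells is

$$
H_i=\big(\bar Z_0,(\bar Z_k,\bar A_k,\bar X_k)_{k\le i}\big).
$$

We only consider histories of positive $P$-probability.

Define a law $D_nP$ in three steps. First draw $Z$ from $Q$. Then draw all $(\bar A_i,\bar X_i)$ from their conditional law under $P$ given all the $\bar Z_i$. Finally, for each nonempty value, independently place one event uniformly in its cell, with a mark drawn from $\pi_V$ conditioned on its class. Define $D_n\mu$ in the same way. By Lemma A.1, $D_nP\to P$ and $D_n\mu\to\mu$.

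A *word* is a finite string of possible values of the $\bar X_i$. If $\nu$ is a measure on words of a fixed length, $\nu[w]$ is the mass of those that begin with $w$. A set of words is *prefix-free* if none of them is a proper initial segment of another.

**Lemma 1.** *Let $b\ge0$ be a function on words of length at most $l$. Let $\nu$ be a finite measure on words of length $l$ with $\nu[w]\ge b(w)$ for all $w$. Suppose that $c$ is at most the mass of $\nu$, and that $\sum_{w\in\mathcal W}b(w)\le c$ for every prefix-free set $\mathcal W$. Then there is a measure $\nu'\le\nu$ of mass $c$ with $\nu'[w]\ge b(w)$ for all $w$.*

*Proof.* We use induction on $l$, the case $l=0$ being clear. For a letter $e$, let $v_e$ be the largest sum of $b$ over a prefix-free set of words beginning with $e$. Then $v_e\le\nu[e]$ and $\sum_ev_e\le c\le\sum_e\nu[e]$. Choose $c_e\in[v_e,\nu[e]]$ with sum $c$, and apply the induction hypothesis to the words beginning with each $e$. The bound for the empty word holds because its $b$-value is at most $c$. ∎

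Let $h$ be a history after $i$ cells, $w$ a word of length $l\le n-i$, and $\zeta$ a string of instrument values for the next $l$ cells. Put

$$
f_h(w\mid\zeta)=P\big(\bar A_{i+1}=\dots=\bar A_{i+l}=\varnothing,\ \bar X_{i+1}\cdots\bar X_{i+l}=w\ \big|\ H_i=h,\ \bar Z_{i+1}\cdots\bar Z_{i+l}=\zeta\big)
$$

and $b_h(w)=\max_\zeta f_h(w\mid\zeta)$. A probability measure $\nu$ on words of length $n-i$ *covers* $h$ if $\nu[w]\ge b_h(w)$ for all $w$.

**Lemma 2.** *There are measures $\nu_h$ covering the histories $h$, with the following properties. At baseline, $\nu_h$ is the law of $\bar X_1\cdots\bar X_n$ under $\mu$. Whenever $h'=(h,\zeta,\varnothing,e)$ extends $h$ by one untreated cell,*

$$
f_h(e\mid\zeta)\,\nu_{h'}(w)\le\nu_h(ew)\qquad\text{for all }w.\tag{4.1}
$$

*Proof.* Under both $P$ and $Q$, the instrument after $t_i$ is independent of $\mathcal F_{t_i}$. Express $f_h$ as an integral of $q_{t_i,t_{i+l}}$ and bound the integrand by its envelope. This gives

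$$
b_h(w)\,P(H_i=h)\le E_Q\big[R_{t_i,t_{i+l}};\ H_i=h,\ \bar X_{i+1}\cdots\bar X_{i+l}=w\big].\tag{4.2}
$$

Given a prefix-free set $\mathcal W$, let $\tau$ be the grid point at which the response after $t_i$ completes a word of $\mathcal W$, or $T$ if it never does. Summing (4.2) and applying (3.3) gives

$$
\sum_{w\in\mathcal W}b_h(w)\le1.\tag{4.3}
$$

Lemma 1, with $c=1$ and a sufficiently large $\nu$, now shows that every history has a cover. For $i=0$, (4.2) and $R_{0,t}\le R_t\le M_t$ show that the law prescribed by $\mu$ is a cover.

If the last cell of $h$ contains a treatment event, let $\nu_h$ be any cover. Define the remaining measures recursively. Suppose that $\nu_h$ has been chosen and $h'=(h,\zeta,\varnothing,e)$. The chain rule and the independence of the future instrument give

$$
\nu_h[ew]\ge b_h(ew)\ge f_h(e\mid\zeta)\,b_{h'}(w).
$$

By (4.3) for $h'$, Lemma 1 applies to the measure $w\mapsto\nu_h(ew)$, with $b=f_h(e\mid\zeta)b_{h'}$ and $c=f_h(e\mid\zeta)$. Divide the resulting measure by $c$ to obtain $\nu_{h'}$. ∎

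### 4.2. A recursion with plans

Let $\Xi$ be a collection of the following mutually independent, finite-valued variables, independent of $Z$:

- An initial plan $\xi$, with the law of $\bar X_1\cdots\bar X_n$ under $\mu$.
- A plan $\xi^h$ with law $\nu_h$, for every $h$ whose last cell contains a treatment event.
- A decision for every history $h$ after $i<n$ cells, every value $\zeta$ of $\bar Z_{i+1}$, and every word $ew$ with $\nu_h(ew)>0$.

The decision is *wait* with probability

$$
f_h(e\mid\zeta)\,\nu_{(h,\zeta,\varnothing,e)}(w)/\nu_h(ew),
$$

understood as zero if $f_h(e\mid\zeta)=0$. This is at most one by (4.1). Otherwise the decision is a pair drawn from the $P$-law of $(\bar A_{i+1},\bar X_{i+1})$ given $H_i=h$, $\bar Z_{i+1}=\zeta$ and $\bar A_{i+1}\ne\varnothing$. If the conditioning event is null, then $\sum_ef_h(e\mid\zeta)=1$, and the decision is always to wait.

The recursion starts with history $\bar Z_0$ and plan $\xi$. From history $h$ and plan $ew$, it reads $\zeta=\bar Z_{i+1}$ and consults the corresponding decision. If the decision is to wait, the new history is $(h,\zeta,\varnothing,e)$ and the new plan is $w$. Otherwise $\zeta$ and the drawn pair are appended to $h$, which gives a history $h''$, and the new plan is $\xi^{h''}$.

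**Lemma 3.** *The history produced after $i$ steps has the law of $H_i$ under $P$. Given that it equals $h$, the current plan has law $\nu_h$.*

*Proof.* This holds for $i=0$. Assume it for $i$, and condition on $h$ and $\zeta$. The probability of holding the plan $ew$ and waiting is $f_h(e\mid\zeta)\nu_{(h,\zeta,\varnothing,e)}(w)$. Each untreated extension therefore has the correct probability and the correct law for its plan. The remaining probability is that of a treatment event under $P$, and it is divided correctly by the choice of the drawn pair. The plan $\xi^{h''}$ has not been used before, so it has law $\nu_{h''}$. ∎

### 4.3. Construction in continuous time

The recursion is not yet a causal model, because $h''$ contains the instrument, which the response may not see. We transmit $h''$ through the time of the treatment event.

*Proof of sufficiency in Theorem 1.* Number all histories from $1$ to $m$, and write $\#h$ for the number of $h$. Divide each cell into $K>m+1$ equal *slots*, numbered $1,\dots,K$. Let $\eta_1,\dots,\eta_n$ be uniform on $\{0,\dots,K-1\}$, and let $Z_i'$ be a copy of $\bar Z_i$. These variables are independent of each other and of $(Z,\Xi)$. Put

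$$
U_0=\big(\Xi,(\eta_i)_i,(Z_i')_i\big).
$$

Latent events play no role. In cell $i$, the slots $\eta_i+1,\dots,\eta_i+m$ are called *valid*.

Fix a large constant $\kappa$. A module $V$ *aims* at a slot $(t',t'']$ with class $e$ if it has intensity

$$
\min\{\kappa,(t''-t)^{-1}\}\,1_e(j)/\pi_V(e)
$$

in that slot until an event occurs. Without the cap $\kappa$, this would produce exactly one event, uniformly distributed in the slot. The capped and uncapped versions can be coupled to agree unless that event falls within $1/\kappa$ of $t''$.

We now specify the two mechanisms. Intensities are zero in all situations not described, and nothing is aimed at in a cell with $\eta_i+m+1>K$.

*The treatment.* At the start of cell $i$, the state of the recursion after $i-1$ steps is a function of $U_0$ and the past of $Z$. The value $\bar Z_i$ is not yet known, so the treatment module evaluates step $i$ with $Z_i'$ in its place. If the result is a treated history $h''$, it aims at slot $\eta_i+\#h''$ with the treatment class in $h''$.

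*The response.* The response module holds a plan, initially $\xi$. If no treatment event has occurred in cell $i$ before slot $\eta_i+m+1$, it aims at that slot with the class that its plan gives for cell $i$, unless that class is $\varnothing$. If a treatment event occurs in slot $\eta_i+\#h''$, where $h''$ is a history after $i$ cells with treatment in the last one, it has no event in the rest of the cell and adopts the plan $\xi^{h''}$.

One more rule is needed in Section 5.2. If the first treatment event falls outside the valid slots, the response uses from then on a prescribed intensity $\beta$ that depends on the past of $(A,X)$. This never happens in the factual regime.

All these intensities are bounded and predictable, and the response does not use $Z$. We have thus defined a causal model. Let $P'$ and $\mu'$ be its factual distribution and prevention law.

Compare it with the following ideal process. Run the recursion with the true $\bar Z_i$. For each nonempty $\bar A_i$, place an event uniformly in slot $\eta_i+\#H_i$. For each nonempty $\bar X_i$, place an event uniformly in slot $\eta_i+m+1$. Slot numbers are taken modulo $K$, and marks are drawn from their classes. Consider four exceptional events.

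(a) *Some cell has both $\bar A_i$ and $\bar X_i$ nonempty.* By Lemma 3, this has the same probability $\varepsilon_n$ as under $P$. Its $Q$-probability is at most $T^2/n$, and $P\ll Q$, so $\varepsilon_n\to0$.

(b) *For some $i$, $Z_i'\ne\bar Z_i$ and at least one of the two versions of step $i$ does not wait.* The two variables are identically distributed, and independent of each other, of $\Xi$ and of the earlier steps. Also $P(\bar A_i\ne\varnothing\mid\bar Z_i)\le\Lambda T/n$. By symmetry and Lemma 3, the probability is at most

$$
\sum_i\frac{2\Lambda T}{n}\,Q(Z_i'\ne\bar Z_i)\le\frac{4\Lambda T}{n}\,E_Q[N^Z].
$$

(c) *For some $i$, $\eta_i+m+1>K$.* The probability is at most $nm/K$.

(d) *Some ideal event lies within $1/\kappa$ of the end of its slot.* The probability is at most $2n^2K/(T\kappa)$.

The $\eta_i$ are uniform and independent of $(Z,\Xi)$. Outside (a), each cell contains at most one event of $A$ or $X$, and these events are independently and uniformly placed in their cells. By Lemma 3, the ideal law is within $\varepsilon_n$ of $D_nP$.

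Outside (a)–(d), the causal model can be coupled to equal the ideal process, as one sees cell by cell. If the recursion waits, so does the treatment module, and the response follows the current plan. If the recursion treats, then $Z'_i=\bar Z_i$ and $\bar X_i=\varnothing$. The treatment event comes before the slot reserved for the response. It cancels any planned response event and conveys the correct new plan. Therefore

$$
\|P'-P\|\le\|D_nP-P\|+2\varepsilon_n+\frac{4\Lambda T}{n}E_Q[N^Z]+\frac{nm}K+\frac{2n^2K}{T\kappa}.
$$

Under prevention the response follows $\xi$ throughout, and the same coupling gives

$$
\|\mu'-\mu\|\le\|D_n\mu-\mu\|+\frac{nm}K+\frac{2n^2K}{T\kappa}.
$$

Both bounds become arbitrarily small if we choose first $n$, then $K$ and then $\kappa$. This proves part 1.

For part 2, note that $R_0=1$. By (3.4) and Lemma A.2, there is a probability measure that dominates $R$, and part 1 applies to it. ∎

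The response may be split into several modules with disjoint mark spaces. If the classes respect this split, each of them needs only $U_0$, the past of $A$ and its own past. Theorem 1 therefore holds whichever arrows are present among the response modules, and whichever arrows lead from them to $A$ or $U$.

## 5. Sharp bounds

### 5.1. Prevention

For a measurable set $B\subset\Omega_X$, define

$$
C(B)=\sup_\tau E_Q\big[R_\tau;\ Q(B\mid\mathcal F^X_\tau)=1\big],\tag{5.1}
$$

where $\tau$ ranges over $\mathcal F^X_t$-stopping times in $[0,T]$. In this stopping problem one collects the envelope, provided that $B$ has already become certain. Certainty persists and $R$ is regular, so stopping times with finitely many values suffice.

**Theorem 2.** *Suppose that $P$ satisfies (3.3) and (3.4), and let $\varphi:\Omega_X\to[0,1]$ be measurable. The attainable values of $E_\mu\varphi$ form an interval with endpoints*

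$$
\int_0^1C(\varphi>y)\,dy\qquad\text{and}\qquad1-\int_0^1C(\varphi<y)\,dy.\tag{5.2}
$$

*For an event $B$, the attainable values of $\mu(B)$ are exactly $[C(B),\,1-C(B^c)]$.*

*Proof.* By Theorem 1, the attainable $\mu$ are the probability measures that dominate $R$. They form a convex set, and $C(\Omega_X)=1$. Lemma A.2 gives $\mu(B)\ge C(B)$, with equality for some such $\mu$. In particular,

$$
E_\mu\varphi=\int_0^1\mu(\varphi>y)\,dy\ge\int_0^1C(\varphi>y)\,dy.
$$

Conversely, apply Lemma A.2 to the nested sets $B_j=\{\varphi>j/l\}$, $0\le j<l$. It gives an attainable $\mu$ with

$$
E_\mu\varphi\le\frac1l\sum_j\mu(B_j)=\frac1l\sum_jC(B_j)\le\frac1l+\int_0^1C(\varphi>y)\,dy .
$$

Let $l\to\infty$. The upper endpoint follows on replacing $\varphi$ by $1-\varphi$. ∎

### 5.2. General actions

Let $\beta$ be an intensity for $X$ that depends on the past of $(A,X)$. Define a law $\Phi_\theta(\mu,\beta)$ as follows. Draw $Z$ from $Q$ and, independently, a path $X^*$ from $\mu$. Let $A$ have intensity $\lambda^\theta$. The response copies $X^*$ until the first treatment event, and has intensity $\beta$ afterwards.

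The next result says that the data place no restriction on the response after an imposed treatment event, however strong the instrument is.

**Theorem 3.** *Suppose that $P$ satisfies (3.3) and (3.4), and let $\theta$ be an action. The laws $P^*$ for which $(P,P^*)$ is a limit of pairs $(P_k,P_{\theta,k})$ from causal models form the closure of*

$$
\{\Phi_\theta(\mu,\beta):\ \mu\text{ is a probability measure dominating }R,\ \beta\text{ is arbitrary}\}.
$$

*For given $\mu$ and $\beta$, one sequence of models serves for all $\theta$.*

*Proof.* The map $\mu\mapsto\Phi_\theta(\mu,\beta)$ is given by a Markov kernel, so it does not increase total variation distances. In a causal model, the innovation theorem shows that $E_U[L^XL^U]$ is the likelihood factor of an intensity $\beta$ that does not involve $z$. Hence $P_\theta=\Phi_\theta(\mu,\beta)$.

Let $\Lambda_\theta$ bound $\lambda^\theta$. On the event of no treatment, $X$ has density $gM_T$ under $P_\theta$. Here $g\ge e^{-\Lambda_\theta T}$ is the probability of no treatment along the given response path, and it does not depend on the model. If $P_{\theta,k}\to P^*$, then $\mu_k$ therefore converges to some $\mu$. If also $P_k\to P$, this $\mu$ dominates $R$ by Theorem 1. Moreover, $P^*=\lim_k\Phi_\theta(\mu,\beta_k)$.

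Conversely, use the models of Section 4.3 with the given $\beta$. The valid slots have total length at most $Tm/K$. Under $\theta$, the first treatment event falls in one of them with probability at most $\Lambda_\theta Tm/K$. Otherwise the response switches to $\beta$. The counterfactual law is thus within

$$
\Lambda_\theta Tm/K+\|\mu'-\mu\|
$$

of $\Phi_\theta(\mu,\beta)$. This tends to zero along the choices already made. ∎

For instance, suppose that $X$ records a death time $D$ and that $\lambda^\theta$ does not use $Z$. Let $\Theta_t=\int_0^t\lambda^\theta(u)\,du$, evaluated on the untreated path. Taking the death rate after treatment to be very large, or zero, shows that the sharp bounds on $P_\theta(D>T)$ are

$$
\inf_\mu E_\mu[e^{-\Theta_T};D>T]\qquad\text{and}\qquad1-\inf_\mu E_\mu[e^{-\Theta_D};D\le T].
$$

Both infima are given by (5.2).

## 6. Noncompliance at baseline

We now compare two sustained treatments. Let $Z_0$ be binary, and give the treatment module a binary baseline value $A_0$. Both are uniform under $Q$. The instrument may still have events during follow-up.

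A causal model also specifies the conditional probability $g_{z,a}(U_0)$ of $A_0=a$ given $Z_0=z$ and $U_0$. All intensities may depend on $A_0$. The factor $L^A$ is multiplied by $2g_{z,a}(U_0)$, and an observational law has $\ell_0=2p_{z,a}$, where $p_{z,a}=P(A_0=a\mid Z_0=z)$.

Let $\mu_a$ be the law of $X$ when $A_0$ is set to $a$ and changes are prevented. Attainable triples $(P,\mu_0,\mu_1)$ are defined as before.

Let $R^{z,a}_t$ be $\frac12R_{0,t}$ evaluated at the baseline values $(z,a)$. Define $C_{z,a}$ and $C_a$ by (5.1), with $R$ replaced by the regular processes $R^{z,a}$ and $R^{0,a}\vee R^{1,a}$, respectively. Put $c_a=C_a(\Omega_X)$ and

$$
\underline\mu_a(B)=\max\big\{C_a(B),\ C_{0,a}(B)+C_{1,a}(B)+c_{1-a}-1\big\}.\tag{6.1}
$$

**Theorem 4.** *The law $P$ is a limit of factual distributions if and only if (3.3) holds and $c_0,c_1\le1$. In that case, let $B_0$ and $B_1$ be events with $Q(B_a)<1$. Every attainable triple satisfies $\mu_a(B_a)\ge\underline\mu_a(B_a)$ for $a=0,1$, and some attainable triple gives equality in both. In particular, if $0<Q(B)<1$, the bounds*

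$$
\underline\mu_1(B)+\underline\mu_0(B^c)-1\ \le\ \mu_1(B)-\mu_0(B)\ \le\ 1-\underline\mu_1(B^c)-\underline\mu_0(B)
$$

*are sharp.*

*Proof.* The proof of (3.3) is unchanged. In a causal model, let $\mu_a(\cdot\mid U_0)$ be the counterfactual law given $U_0$. By (3.5), the measure $E[g_{z,a}\,\mu_a(\cdot\mid U_0)]$ dominates $R^{z,a}$. Hence $E[\max_zg_{z,a}\,\mu_a(\cdot\mid U_0)]$ dominates $R^{0,a}\vee R^{1,a}$. Lemma A.2 gives $C_a(B)\le\mu_a(B)$, and in particular $c_a\le1$. It also gives

$$
c_{1-a}\le1-E[\min_zg_{z,a}],\qquad C_{0,a}(B)+C_{1,a}(B)\le\mu_a(B)+E[\min_zg_{z,a}].
$$

Adding these proves the second bound in (6.1). By (3.6) and Fatou's lemma, all the stopping values are lower semicontinuous in $P$. The inequalities therefore pass to limits.

For the converse, (3.3) at $s=0$ gives $C_{z,a}(\Omega_X)=p_{z,a}$. Thus $\delta_a=p_{0,a}+p_{1,a}-c_a$ lies in $[0,\min_zp_{z,a}]$. Fix $a$, suppress it from the notation, and let $B=B_a$.

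We claim that for each $r\in[0,\delta]$ there are measures $\gamma,\rho_0,\rho_1$ with masses $r$, $p_0-r$ and $p_1-r$, such that $\gamma+\rho_z$ dominates $R^z$ for $z=0,1$, and

$$
(\gamma+\rho_0+\rho_1)(B)\le\max\{C(B),\,C_0(B)+C_1(B)-r\}.\tag{6.2}
$$

We also claim that the left side can be made equal to $C(B)$ when $r=\delta$.

By Lemma A.2, choose $\nu$ dominating $R^0\vee R^1$, with mass $c$ and $\nu(B)=C(B)$. Let $S^z$ be the Snell envelope of $R^z$. It lies below the density process of $\nu$.

*The case $r=\delta$.* Lemma A.3, applied at time zero, gives measures $\nu_z\le\nu$ of mass $p_z$ that dominate $R^z$. Their maximum dominates $R^0\vee R^1$, so it has mass at least $c$ and must equal $\nu$. Take $\gamma=\nu_0\wedge\nu_1$ and $\rho_z=\nu_z-\gamma$. Then $\gamma$ has mass $\delta$, and $\gamma+\rho_0+\rho_1=\nu$.

*The case $r\le r_B:=C_0(B)+C_1(B)-C(B)$.* Let $\sigma$ be the first time at which $B$ is certain. Lemma A.2 gives $\tilde\nu_z$ dominating $R^z$, with mass $p_z$ and $\tilde\nu_z(B)=C_z(B)$. By (A.1), its density process equals $S^z_\sigma$ at time $\sigma$ on $B$.

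Apply Lemma A.3 to $S^z$ and the density process of $\nu$, at time $\sigma\wedge T$. Replace the density of $\tilde\nu_z$ on $B$ by the variable so obtained, and call the resulting measure $\nu_z$. The density process is unchanged up to $\sigma\wedge T$ and stays above $S^z$ afterwards. Thus $\nu_z$ dominates $R^z$, has mass $p_z$, satisfies $\nu_z(B)=C_z(B)$, and is at most $\nu$ on $B$. It follows that $(\nu_0\wedge\nu_1)(B)\ge r_B$. Choose $\gamma\le\nu_0\wedge\nu_1$ of mass $r$, concentrated on $B$, and put $\rho_z=\nu_z-\gamma$. The left side of (6.2) is then $C_0(B)+C_1(B)-r$.

For $r_B<r<\delta$, take a convex combination of the solutions at $r_B$ and $\delta$. This proves the claim.

Restore the index $a$, and use the claim with $r_a=\min\{\delta_a,1-c_{1-a}\}$. Direct substitution gives $r_1-r_0=p_{0,1}+p_{1,1}-1$. We may therefore draw a latent type with the following probabilities, which are nonnegative and sum to one:

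| Type | Probability |
|---|---|
| $A_0=a$ always, for $a=0,1$ | $r_a$ |
| $A_0=Z_0$ | $p_{1,1}-r_1=p_{0,0}-r_0$ |
| $A_0=1-Z_0$ | $p_{0,1}-r_1=p_{1,0}-r_0$ |

Given the type, draw two paths $X^0$ and $X^1$. The law of $X^a$ is proportional to $\gamma^a$ if the type always takes $a$, and to $\rho^a_z$ if it takes $a$ exactly when $Z_0=z$. It is $Q(\cdot\mid B_a^c)$ if the type never takes $a$. By (6.2), and by the case $r=\delta$ when $r_a=\delta_a$, the law $\mu_a$ of $X^a$ satisfies $\mu_a(B_a)\le\underline\mu_a(B_a)$.

In Section 4, replace $\xi$ by the type and the discretizations $\xi^0,\xi^1$ of these paths. Let $H_0=(Z_0,A_0)$, and use $\xi^{A_0}$ as the initial plan. Given $H_0=(z,a)$, this plan is the discretization of a path with law $(\gamma^a+\rho^a_z)/p_{z,a}$. By (4.2), its law covers $H_0$, which is all that Lemmas 2 and 3 require at baseline. The response sees $A_0$, so it knows which plan to use. The rest of Section 4 applies unchanged and shows that $(P,\mu_0,\mu_1)$ is attainable. ∎

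If neither the treatment nor the instrument changes during follow-up, each $R^{z,a}$ is a martingale, and all the suprema are reached at $\tau=T$. Formula (6.1) then takes the static form known from [2, 13, 17].

## 7. An example: Survival with treatment switching

We return to the setting without a baseline decision. Suppose that $X$ has a single mark, that its first event is the death time $D$, and that its intensity under $P$ vanishes afterwards.

For an instrument path $z$, let $G_z(t)$ be the probability of being alive and untreated at $t$. Let $f_z(t)$ be the density of untreated death at $t$. Write $G$ and $f$ for their essential suprema over $z$.

We have $R_t=e^tG(t)$ before $D$, and $R_D=e^Df(D)$. After $D$, the process $R$ is a supermartingale, so nothing is gained by continuing. Every stopping time bounded by $D\wedge T$ has the form $D\wedge u$ with $u$ deterministic. For a law that satisfies the instrumental inequalities, Theorem 2 thus gives the sharp bounds

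$$
\max_{t\le u\le T}\Big\{G(u)+\int_t^uf(v)\,dv\Big\}\ \le\ \mu(D>t)\ \le\ 1-\int_0^tf(v)\,dv.\tag{7.1}
$$

Without an instrument, the maximum is at $u=t$ and these are Peterson's bounds. With an instrument, deaths observed after $t$ can raise the lower bound at $t$.

Now let the instrument be re-randomized among finitely many values at Poisson times. Suppose that the rates of treatment and death are $\alpha(z)$ and $\beta(z)$ when its current value is $z$, and that follow-up ends at the first of these two events. Put

$$
b=\max_z\beta(z),\qquad c=\min_z\{\alpha(z)+\beta(z)\},
$$

and assume $c>0$. An instrument path can minimize the total rate until just before death and then maximize the death rate. Hence $G(t)=e^{-ct}$ and $f(t)=be^{-ct}$. The instrumental inequalities reduce to $b\le c$, and (7.1) becomes

$$
e^{-ct}\le\mu(D>t)\le1-\frac bc\,(1-e^{-ct}).
$$

Take $\alpha(0)=\alpha(1)=1$, $\beta(0)=2$ and $\beta(1)=1$. Then $b=c=2$, so counterfactual survival is identified and equals $e^{-2t}$. Intersecting Peterson's bounds over all adaptive ways of assigning the instrument gives only the interval

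$$
\big[e^{-2t},\ \tfrac13+\tfrac23e^{-3t}\big].
$$

The gain comes from maximizing over the instrument separately for each response path.

This law is a limit of models in which the instrument value $1$ causes half of those who are about to die to start treatment just beforehand. It is not itself generated by a causal model. In such a model, the observed death rate is an average of $\lambda^X$ with weights $L^AL^XL^U$. On untreated paths, inserting an instrument event $\delta$ time units earlier changes these weights by a factor $e^{O(\delta)}$, so the rate cannot jump from $2$ to $1$. By Theorem 1, no test can detect this distinction.

## 8. Discussion

For the instrumental graph, the control problem proposed in [19] has an explicit solution. Nature must keep the counterfactual density above the envelope and is otherwise free. The least mass it can give an event is the value of a stopping problem.

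The argument also explains why the discrete theory is harder. There, different treatment values have positive probability and compete for the same latent units, which creates constraints across treatment arms. When the time of treatment has a density, that time can carry the whole history, and the competition disappears. It survives only at a decision made at a fixed time, where it produces the second term of (6.1).

The extremal models depend very irregularly on the time of treatment. Quantitative smoothness assumptions on that dependence could give narrower bounds, and Theorem 3 shows that some assumption beyond the graph is needed to learn about the effect of giving treatment at a chosen rate. Such assumptions would have to be defended on substantive grounds.

We have not solved the control problem for arbitrary local independence graphs. The necessary conditions remain valid for any graph whose modules can be grouped as in (2.2). They need not be sharp when, for example, some response modules are known to be unconfounded. We have also left aside repeated treatment decisions at fixed times, and the estimation of the envelopes from data.

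## Appendix

### Approximation by discretized laws

**Lemma A.1.** *We have $\|D_nP-P\|\to0$ and $\|D_n\mu-\mu\|\to0$.*

*Proof.* The $\sigma$-algebras $\mathcal C_n$ generated by the discretized variables increase and generate the observed paths. By martingale convergence, $P_n=E_Q[\ell_T\mid\mathcal C_n]\cdot Q$ converges to $P$.

Under $P_n$, the instrument and the discretized variables have the same joint law as under $D_nP$. Given these, the restrictions of $A$ and $X$ to the cells are independent and have their conditional $Q$-laws. Under such a law, a nonempty cell contains exactly one event with probability at least $1-T/n$. Given that it does, the event is distributed as in $D_nP$. If $N$ is the total number of events of $A$ and $X$, it follows that

$$
\|P_n-D_nP\|\le E_P\min\{1,NT/n\}\to0 .
$$

The proof for $\mu$ is the same. ∎

### Dominating measures

In the rest of the Appendix we work on $\Omega_X$, with the measure $Q$ and the filtration $\mathcal F^X_t$. We use the following standard facts [7]. A regular process $R$ has a *Snell envelope* $S$, the smallest càdlàg supermartingale above it. For a stopping time $\sigma\le T$ and $F\in\mathcal F^X_\sigma$,

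$$
E[S_\sigma;F]=\sup_{\tau\ge\sigma}E[R_\tau;F].
$$

There is an integrable predictable increasing process $\Gamma$, with $\Gamma_0=0$, such that $S+\Gamma$ is a martingale.

**Lemma A.2.** *Let $R$ be regular, and define $C$ by (5.1). Every measure $\nu$ that dominates $R$ satisfies $\nu(B)\ge C(B)$ for all $B$. Given $B_1\supset\dots\supset B_l$, there is a dominating measure of mass $C(\Omega_X)$ with $\nu(B_j)=C(B_j)$ for all $j$.*

*Moreover, let $\sigma$ be the first zero of the martingale $Q(B^c\mid\mathcal F^X_t)$, with $\sigma=\infty$ if there is none. Then $B=\{\sigma\le T\}$ a.s., and*

$$
C(B)=E[S_\sigma;\sigma\le T].\tag{A.1}
$$

*Proof.* A nonnegative martingale stays at zero once it reaches zero. Hence $B=\{\sigma\le T\}$, and $B$ is certain at $\tau$ exactly when $\tau\ge\sigma$. This gives (A.1). The density process $M$ of a dominating measure is a martingale above $R$, and thus above $S$. Therefore $\nu(B)=E[M_\sigma;\sigma\le T]\ge C(B)$.

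Next we show that $\Gamma$ is continuous. Let $0<\rho\le T$ be a predictable time, announced by $\rho_k$. Comparing $\tau\ge\rho_k$ with $\tau\vee\rho$ gives

$$
0\le E[S_{\rho_k}-S_\rho]\le E\Big[\sup_{\rho_k\le u\le\rho}(R_u-R_\rho)^+\Big].
$$

The right side tends to zero, because $X$ a.s. has no event at $\rho$ and $R$ is regular. Thus $E[\Delta\Gamma_\rho]=0$. Since $\Gamma$ is predictable, it is continuous.

Put $B_0=\Omega_X$ and $B_{l+1}=\emptyset$, and let $0=\sigma_0\le\dots\le\sigma_{l+1}=\infty$ be the corresponding times. For $u\in[0,T]$, define

$$
Y_u=\frac{1_{B_{j+1}^c}}{Q(B_{j+1}^c\mid\mathcal F_u^X)}\qquad\text{when }\sigma_j\le u<\sigma_{j+1}.
$$

The optional projection of $Y$ is one. Let $\nu$ have density $S_T+\int_0^TY_u\,d\Gamma_u$. Its conditional expectation at time $t$ is at least

$$
E[S_T+\Gamma_T-\Gamma_t\mid\mathcal F^X_t]=S_t,
$$

with equality at $t=0$. So $\nu$ dominates $R$ and has mass $S_0=C(\Omega_X)$.

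On $B_j$ we have $Y_u=0$ for $u<\sigma_j$. By the continuity of $\Gamma$ and (A.1),

$$
\nu(B_j)=E[S_T+\Gamma_T-\Gamma_{\sigma_j};\sigma_j\le T]=E[S_{\sigma_j};\sigma_j\le T]=C(B_j).\qquad∎
$$

**Lemma A.3.** *Let $S$ be a nonnegative càdlàg supermartingale, $M\ge S$ a càdlàg martingale, and $\sigma\le T$ a stopping time. There is a variable $0\le M_T'\le M_T$ whose martingale $M'$ satisfies $M'_\sigma=S_\sigma$ and $M'\ge S$ on $[\sigma,T]$.*

*Proof.* For the grid with $n$ cells, put $\tau_i=\sigma\vee t_i$ and $Y_0=S_\sigma$. If $S_{\tau_i}\le Y_i\le M_{\tau_i}$, then

$$
E[S_{\tau_{i+1}}\mid\mathcal F^X_{\tau_i}]\le Y_i\le E[M_{\tau_{i+1}}\mid\mathcal F^X_{\tau_i}].
$$

We can therefore choose an $\mathcal F^X_{\tau_i}$-measurable $\omega_i\in[0,1]$ such that

$$
Y_{i+1}=(1-\omega_i)S_{\tau_{i+1}}+\omega_iM_{\tau_{i+1}}
$$

has conditional mean $Y_i$. This defines a martingale between $S$ and $M$ on the grid.

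The terminal variables lie between $0$ and $M_T$, so they have a weak limit point $M_T'$ in $L^1$ as $n\to\infty$ through powers of two. Conditional expectation and order are preserved under weak limits. Hence $M'_\sigma=S_\sigma$, and $M'_{\sigma\vee t}\ge S_{\sigma\vee t}$ at every dyadic grid point $t$. Right continuity completes the proof. ∎
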